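# Intertwiner Entanglement and Holonomy Dynamics at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Livine showed that the loop holonomy operator entangles a trivalent spin network basis state at order $t^2$. We extend their result to any valence and to all times. At late times the geometric entanglement is $\frac23\ln t+O(1)$, except for an explicit class of initial states for which it is $\ln t+O(1)$. We then allow any real-analytic function of the holonomies as Hamiltonian, on any graph. The intertwiner entanglement of a region is $\nu\ln t+O(1)$, where the integer $\nu$ is computed from the rank of a mixed Hessian and does not depend on the smooth initial state. For plaquette Hamiltonians this yields area laws with exact coefficients.

## I. Introduction

In loop quantum gravity, a state of space is a superposition of spin networks, whose links carry quanta of area and whose vertices carry quanta of volume. No background metric says how these quanta are related. Their correlations are a natural substitute, and one would like to know how the dynamics builds them.

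The entanglement of spin networks was analysed by Donnelly [1], and Livine [2] isolated its gauge-invariant part, the intertwiner entanglement. Chen and Livine [3] evolved a trivalent basis state with a loop holonomy operator $H$. They found the geometric entanglement
$$S_g(t)=t^2\,\mathrm{Var}(H)+O(t^3),\tag{1}$$
expressed the variance through the closure defect distribution, and left open the coefficient at higher valence. Chen [4] then showed that this dynamics is compatible with coarse-graining. We know of no growth law for it beyond short times. Elsewhere, logarithmic entropy growth with integer coefficients is known for quadratic bosonic Hamiltonians [5], and entanglement dynamics in SU(2) lattice gauge theory has been studied numerically with a spin cutoff [6].

The present work goes beyond (1) in three directions: arbitrary valence, arbitrary times and arbitrary holonomy Hamiltonians. No spin cutoff is used.

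Section II fixes the setting. Section III reduces multipartite entanglement to the spin distribution and gives the $t^2$ coefficient at any valence. Section IV solves the single-loop dynamics and proves the $\frac23\ln t$ law. Section V proves the rank formula for general Hamiltonians, using an analytic estimate established in the appendix. Section VI applies it to one-loop graphs, planar graphs and cubic lattices.

## II. Holonomy dynamics on spin network Hilbert space

### A. Hilbert space and entanglement measures

Let $\Gamma$ be a finite graph without self-loops, with set of bulk links $E$ and possibly open links of fixed spins. A state is a gauge-covariant function of $g\in \mathrm{SU}(2)^E$, valued in the tensor product of the open-link representations. As in [2,3], we embed
$$\mathcal H_\Gamma\subset\bigotimes_v\mathcal H_v,\qquad \mathcal H_v=\bigoplus_{\{j_e\}_{e\ni v}}\mathrm{Inv}_{\mathrm{SU}(2)}\Big[\bigotimes_{e\ni v}\mathcal V_{j_e}\Big].$$
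Let $\Pi_j$ project on the spin configuration $j=(j_e)_{e\in E}$, and set $p_j=\|\Pi_j\Psi\|^2$.

For a set $A$ of vertices with complement $B$, the intertwiner entanglement is $S_A=-\mathrm{Tr}\,\rho_A\ln\rho_A$. The multipartite measures are the geometric entanglement [7] and the relative entropy of entanglement [8]:
$$S_g=-\ln\sup_\Phi|\langle\Phi|\Psi\rangle|^2,\qquad S_R=\inf_\sigma\,-\langle\Psi|\ln\sigma|\Psi\rangle .$$
Here $\Phi$ runs over all unit product vectors of $\bigotimes_v\mathcal H_v$, and $\sigma$ over their mixtures.

### B. Loop holonomy operator

We study $\Psi_t=e^{-itH}\Psi_0$, where $H$ multiplies by a real gauge-invariant function. The basic case is $H=\chi_\ell(G_W)$ with $\ell>0$, where $G_W$ is the holonomy around a simple loop $W$ with $n\ge2$ vertices.

At the vertex $v_i$, lying between the loop spins $k_i$ and $k_{i+1}$, the remaining legs recouple to a bouquet spin $J_i$. The operator $\chi_s(G_W)$ changes only the loop spins, with amplitudes [3]
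$$Z^s_{Kk}=(-1)^{\sum_i(J_i+k_i+K_i+s)}\prod_{i=1}^n\sqrt{(2k_i+1)(2K_i+1)}\begin{Bmatrix}J_i&K_i&K_{i+1}\\ s&k_{i+1}&k_i\end{Bmatrix}.\tag{2}$$

Below, $C,c,\gamma,\kappa$ denote positive constants independent of $t$. We use the standard fact that a real-analytic function $f\not\equiv0$ on a compact connected domain obeys
$$\mathrm{vol}\{|f|\le\delta\}\le C\delta^\kappa.\tag{3}$$

## III. Multipartite entanglement at arbitrary valence

### A. Separable states and spin distribution

In [3] the nearest separable state is sought inside $\mathcal H_\Gamma$. We first show that allowing all product vectors changes nothing.

**Proposition III.1.** *The supremum defining $S_g$ may be restricted to product vectors with definite spins. If every $\Pi_j\Psi$ is a product vector, as is automatic on trivalent graphs, then*
$$S_g=-\ln\max_jp_j,\qquad S_R=-\sum_jp_j\ln p_j.\tag{4}$$

*Proof.* For a unit product vector $\Phi$, each $\Pi_j\Phi$ is a product vector. Its norm is $\prod_vf_v(\{j_e\}_{e\ni v})$, where each $f_v$ has unit $\ell^2$ norm and each index $j_e$ occurs in exactly two factors.

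Contracting all indices shared by two tensors is a matrix product, so the Hilbert–Schmidt norm is submultiplicative under it. Absorbing the vertices one at a time gives a case of Finner's inequality [9]:
$$\sum_j\|\Pi_j\Phi\|\le1.\tag{5}$$
Since $\langle\Phi|\Psi\rangle=\sum_j\langle\Pi_j\Phi|\Psi\rangle$, the first claim and the formula for $S_g$ follow.

For $S_R$, let $|j\rangle=\Pi_j\Psi/\sqrt{p_j}$, and let $P$ project on the span of these vectors. By (5) and Cauchy–Schwarz,
$$P|\Phi\rangle\langle\Phi|P\le\sum_j|\langle j|\Phi\rangle|\;|j\rangle\langle j|.$$
Hence every separable $\sigma$ satisfies $P\sigma P\le\sum_jq_j|j\rangle\langle j|$ with $\sum_j q_j\le1$. Operator concavity and monotonicity of the logarithm give
$$-\langle\Psi|\ln\sigma|\Psi\rangle\ge-\sum_j p_j\ln q_j\ge-\sum_j p_j\ln p_j.$$
The separable state $\sum_j p_j|j\rangle\langle j|$ attains the bound. ∎

This is a graph version of the equality between entanglement and coherence for maximally correlated states [10].

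### B. The leading order evolution

Let $z_i$ be the operator on the intertwiner space at $v_i$ that is diagonal in the bouquet spin, with eigenvalues
$$z_i(J)=(-1)^{J+k_i+k_{i+1}+\ell}\sqrt{(2k_i+1)(2k_{i+1}+1)}\begin{Bmatrix}J&k_i&k_{i+1}\\ \ell&k_{i+1}&k_i\end{Bmatrix}.$$
It vanishes for half-integer $\ell$.

**Result III.2.** *Let $\Psi_0=\bigotimes_vI_v$ have definite spins and arbitrary intertwiners of any valence, and let $H=\chi_\ell(G_W)$. Then*
$$S_g(t)=t^2\Big[\mathrm{Var}(H)-\sum_{i=1}^n\mathrm{Var}(z_i)\prod_{m\ne i}\langle z_m\rangle^2\Big]+O(t^3).$$

*Proof.* By Proposition III.1, for small $t$ the optimal $\Phi$ has the initial spins. Its squared overlap with $\Psi_t$ is $1-O(t^2)$, so $\Phi\propto\bigotimes_v(I_v+\epsilon_v)$ with $\epsilon_v\perp I_v$ and $\epsilon_v=O(t)$. Then
$$1-|\langle\Phi|\Psi_t\rangle|^2=\Big\|\sum_v\epsilon_v\otimes\bigotimes_{w\ne v}I_w+it(H-\langle H\rangle)\Psi_0\Big\|^2+O(t^3).$$
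Minimising removes the projection of $(H-\langle H\rangle)\Psi_0$ on the mutually orthogonal single-vertex variations. By (2), the compression of $H$ to the initial spins is $\bigotimes_iz_i$. The projection is therefore $(z_i-\langle z_i\rangle)I_{v_i}\prod_{m\ne i}\langle z_m\rangle$ at $v_i$, and zero at the other vertices. ∎

So (1) survives for sharp bouquet spins or half-integer $\ell$. In general a local part must be subtracted, as in the bipartite entanglement timescale of [11].

## IV. Loop holonomy operator at all times

Throughout this section $H=\chi_\ell(G_W)$. We write $e^{\pm i\theta}$ for the eigenvalues of $G_W$, so that $H=\chi(\theta)=\sin((2\ell+1)\theta)/\sin\theta$.

### A. Exact evolution and closure defect distribution

**Result IV.1.** *Let $\Psi_0$ be a product state with definite spins and bouquet spins, of any valence. For all $t$,*
$$S_g(t)=-\ln\max_K\Big|\sum_sF_s(t)Z^s_{Kk}\Big|^2,\qquad F_s(t)=\frac2\pi\int_0^\pi \sin\theta\,\sin((2s+1)\theta)\,e^{-it\chi(\theta)}\,d\theta .$$
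*For each $K$ the sum over $s$ is finite.*

*Proof.* Expand $e^{-itH}=\sum_sF_s\chi_s$ and use (2), which vanishes for $s>K_1+k_1$. Only the loop spins change, so each $\Pi_j\Psi_t$ is a product vector and (4) applies. ∎

Now let $\Psi_0$ be any state with definite spins. Choose a link $e\in W$, of spin $k$, and gauge-fix the other links of $W$ to the identity. The state becomes a vector-valued function of $G_W\in S^3$, and the Casimir of $e$ becomes the Laplacian on $S^3$, up to normalisation.

Expand this function in hyperspherical harmonics. Their angular momentum $J\in\{0,\dots,2k\}$ is, by gauge covariance, the total spin attached to the loop. This is the closure defect of [3], and we write $p(J)$ for its distribution.

Put $N=2K+1\ge J+1$. The radial harmonics of spin $K$, multiplied by $\sin\theta$ and normalised in $L^2(0,\pi)$, are
$$u^J_N=\sqrt{\tfrac2\pi}\;\prod_{q=1}^J(N^2-q^2)^{-1/2}\;\mathcal D_J\cdots\mathcal D_1\sin N\theta\ \propto\ \sin^{J+1}\!\theta\;C^{(J+1)}_{N-J-1}(\cos\theta),\tag{6}$$
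where $\mathcal D_q=\partial_\theta-q\cot\theta$ and $C^{(J+1)}_{N-J-1}$ is a Gegenbauer polynomial. The first form follows from $\mathcal D_q^\dagger\mathcal D_q=L_{q-1}-q^2$ and $\mathcal D_q\mathcal D_q^\dagger=L_q-q^2$, with radial operators $L_q=-\partial_\theta^2+q(q+1)/\sin^2\theta$.

The evolution preserves $J$. With $N_0=2k+1$, the probability of spin $K$ on $e$ is therefore exactly
$$P_t(K)=\sum_Jp(J)\,|a^J_N(t)|^2,\qquad a^J_N(t)=\int_0^\pi u^J_N\,u^J_{N_0}\,e^{-it\chi}\,d\theta.\tag{7}$$

The spins off the loop are conserved. They bound both the differences $|K_{i+1}-K_i|$ and the dimensions of the intertwiner spaces. Hence at most $D$ basis states are accessible for a given spin on $e$, with $D$ independent of that spin. Together with Proposition III.1, this gives
$$D^{-1}\max_KP_t(K)\le e^{-S_g(t)}\le\max_KP_t(K).\tag{8}$$

### B. Geometric entanglement at late times

The trigonometric polynomial $\chi$ has degree $2\ell$ and $4\ell$ distinct zeros on the circle. By Rolle's theorem, $\chi'$ and $\chi''$ also have $4\ell$ distinct zeros, the maximum possible. All of these zeros are therefore simple. In particular $\chi$ has $2\ell$ inflection points $\theta_*$ in $(0,\pi)$, and $\chi'$ and $\chi'''$ are non-zero at each of them.

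Call $\Psi_0$ *exceptional* if $C^{(J+1)}_{2k-J}(\cos\theta_*)=0$ for every inflection point and every $J$ with $p(J)>0$. Equivalently, the wave function vanishes whenever the loop angle is an inflection point.

**Result IV.2.** *For any graph, any valence, any $\ell>0$ and any initial state with definite spins, as $t\to\infty$,*
$$S_g(t)=\begin{cases}\ln t+O(1)&\text{if }\Psi_0\text{ is exceptional},\\[2pt] \frac23\ln t+O(1)&\text{otherwise}.\end{cases}$$
*The state is not exceptional if $\ell>k$, or if $p(J)$ is non-zero at two consecutive values of $J$.*

*Proof.* For smooth periodic $h$ and $N\in\mathbb Z$, set $I_N[h]=\int_{-\pi}^\pi e^{i(N\theta-t\chi)}h\,d\theta$. We use van der Corput's lemma [12]: if $|\varphi^{(q)}|\ge\mu$ on an interval and $q\ge2$, then $|\int e^{i\varphi}h|\le C\mu^{-1/q}(\sup|h|+\int|h'|)$. We need four estimates.

(a) $|I_N[h]|\le Ct^{-1/3}\|h\|_{C^1}$ for all $N$, because $\chi''$ and $\chi'''$ have no common zero.

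(b) $|I_N[h]|\le Ct^{-1/2}\|h\|_{C^1}$ for $|N|\le ct$. Near the zeros of $\chi''$ the phase has derivative of order $t$, and one integrates by parts. Elsewhere the lemma applies with $q=2$.

(c) If $h$ vanishes at all zeros of $\chi''$, then $I_N[h]=O(t^{-1/2})$ uniformly in $N$. Indeed, the shell $|\theta-\theta_*|\sim2^{-m}$ contributes $O\big((t2^{-m})^{-1/2}2^{-m}\big)$, which is summable in $m$.

(d) If $h(\theta_*)\ne0$, then $\max_N|I_N[h]|\ge ct^{-1/3}$ for large $t$. To see this, take a bump function $\eta\ge0$, a width $w=\epsilon t^{-1/3}$, and
$$\omega(\theta)=\eta\big((\theta-\theta_*)/w\big)\,e^{-it[\chi(\theta_*)+\chi'(\theta_*)(\theta-\theta_*)]}.$$
The phase of $\bar\omega e^{-it\chi}$ is $O(\epsilon^3)$, so $|\int\bar\omega e^{-it\chi}h|\ge cw$ for small fixed $\epsilon$. The Fourier coefficients of $\omega$ are $O\big(w(1+w|N+t\chi'(\theta_*)|)^{-2}\big)$, so their $\ell^1$ norm is bounded. Parseval's identity gives the claim.

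Now insert (6) for $u^J_N$ in (7) and split $\sin N\theta$ into exponentials. The operators $\mathcal D_q$ are odd and $u^J_{N_0}$ has parity $(-1)^{J+1}$, so the two terms combine into
$$a^J_N=\tfrac1{2i}I_N[h_N],\qquad h_N=\sqrt{\tfrac2\pi}\,\prod_{q=1}^J(N^2-q^2)^{-1/2}\;u^J_{N_0}\;e^{-iN\theta}\,\mathcal D_J\cdots\mathcal D_1e^{iN\theta}.$$
The factor $e^{-iN\theta}\mathcal D_J\cdots\mathcal D_1e^{iN\theta}$ is a polynomial of degree at most $J$ in $(N,\cot\theta)$, with leading term $(iN)^J$ in $N$. The factor $\sin^{J+1}\theta$ in $u^J_{N_0}$ cancels its poles. Thus $h_N$ is a trigonometric polynomial of degree at most $N_0$, equal to $i^J\sqrt{2/\pi}\,u^J_{N_0}+O(1/N)$.

Applying (b) to the remainder for $N\le ct$, and (a) for $N>ct$, we get uniformly in $N$
$$|a^J_N|=(2\pi)^{-1/2}\big|I_N[u^J_{N_0}]\big|+O(t^{-1/2}).$$

If $\Psi_0$ is not exceptional, (a) and (d) give $\max_KP_t\asymp t^{-2/3}$. The maximiser in (d) is an admissible $N$: it has $|N|>ct$ by (b), and $|I_{-N}|=|I_N|$ by parity.

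If $\Psi_0$ is exceptional, (c) gives $\max_KP_t\le C/t$. Conversely, $\langle K(K+1)\rangle=\|\nabla_e\Psi_t\|^2\le Ct^2$, so $O(t)$ values of $K$ carry half of the probability and $\max_KP_t\ge c/t$. In both cases (8) concludes.

Finally, a polynomial of degree $2k-J<2\ell$ cannot have $2\ell$ zeros. Also, $C^{(J+2)}_{2k-J-1}$ is proportional to the derivative of $C^{(J+1)}_{2k-J}$, whose zeros are simple. ∎

The exponent comes from a caustic at the front of the spreading spin distribution. The same mechanism gives the $t^{-1/3}$ decay of the discrete Schrödinger equation [13].

## V. General holonomy Hamiltonians

From now on $H$ is any real-analytic, real, gauge-invariant function on $\mathrm{SU}(2)^E$, for instance a real polynomial in loop holonomy operators. The initial state is any smooth normalised wave function, for instance a finite superposition of spin networks. A link is *active* if $H$ depends on its holonomy.

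**Definition V.1.** A probability distribution $\{\lambda_i(t)\}$ *concentrates at $t^{-\nu}$* if, for all $t\ge1$ and $\xi\ge0$,
$$\sum_{i:\ |\ln(\lambda_it^\nu)|>\xi}\lambda_i\le Ce^{-\gamma\xi}.$$
Its Shannon entropy is then $\nu\ln t+O(1)$.

### A. Bipartite entanglement and the mixed Hessian

Split each link joining $A$ to $B$ into two halves. Let $x$ collect the holonomies on the side of $A$, including its half-links, and let $y$ collect those on the side of $B$. Define
$$r_A=\max_{x,y}\ \mathrm{rank}\,\big(\partial_x\partial_yH\big),\qquad b_A=\#\{\text{active links joining }A\text{ to }B\}.$$

**Result V.2.** *The spectrum of $\rho_A(t)$ concentrates at $t^{-\nu_A}$, where $\nu_A=r_A-b_A$. In particular,*
$$S_A(t)=(r_A-b_A)\ln t+O(1).$$

*Proof.* **Splitting.** Write $N_e=2j_e+1$. We use the identity
$$\sqrt{N_e}\,D^{j_e}_{mm'}(xy)=N_e^{-1/2}\sum_a\sqrt{N_e}\,D^{j_e}_{ma}(x)\,\sqrt{N_e}\,D^{j_e}_{am'}(y).$$
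It shows that splitting adds one maximally entangled pair of dimension $N_e$ per cut link, as in [1,2].

The matrix $\rho_A$ is block diagonal in the cut spins. An eigenvalue $\lambda$ in a given block thus becomes $\prod_e N_e$ equal eigenvalues $\tilde\lambda$ of the split state $\Psi_t(x,y)$. Drawing an eigenvalue with probability equal to itself, we have
$$\ln\lambda=\ln\tilde\lambda+\sum_{e\text{ cut}}\ln N_e.\tag{9}$$

**The split state.** Use hyperspherical coordinates on each copy of SU(2), and absorb the square root of the Haar density into $\Psi_0$. This preserves the Schmidt coefficients and leaves a Hölder continuous amplitude on a box. By Proposition A.1, $\ln\tilde\lambda+r_A\ln t$ has exponential tails, uniformly in $t\ge1$.

**The cut spins.** On an inactive link, the law of $N_e$ is constant in time and has a finite second moment. On an active link, $\langle N_e^2\rangle\le Ct^2$, so $\mathrm{Prob}(N_e>Rt)\le CR^{-2}$. It remains to prove, for an active link,
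$$\mathrm{Prob}(N_e\le t/R)\le CR^{-\gamma}.\tag{10}$$
We may assume $1\le R\le t$.

Choose a unit invariant vector field $X$ on this link with $f=XH\not\equiv0$, and set $h=f/(f^2+\delta^2)$. Then
$$fh\,\Psi_t=\frac it\Big[X(h\Psi_t)-e^{-itH}X(h\Psi_0)\Big].$$
Let $Q$ project on $N_e\le t/R$, so that $\|QX\|\le t/R$. Since $|h|\le1/\delta$ and $|Xh|\le C\delta^{-2}$, we obtain $\|Qfh\Psi_t\|\le C\delta^{-2}/R$.

Moreover, $0\le1-fh\le1$ everywhere, and $1-fh\le\delta$ where $|f|\ge\sqrt\delta$. By (3), $\|(1-fh)\Psi_t\|\le C\delta^{\kappa}$. Taking $\delta=R^{-1/4}$ proves (10).

Thus $\ln N_e-\ln t$ has uniform exponential tails on each active link. By (9) and a union bound, so does $\ln\lambda+(r_A-b_A)\ln t$. ∎

### B. Spin entropy and multipartite entanglement

For a set $F$ of links, let $\mu_F$ be the maximal rank of the map
$$g\longmapsto\big(|\nabla_eH(g)|^2\big)_{e\in F}.$$
Classically, the area of link $e$ grows at a rate proportional to $|\nabla_eH|$, so $\mu_F$ counts the independent rates.

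**Result V.3.** *The joint distribution of the spins on $F$ concentrates at $t^{-\mu_F}$. On a trivalent graph,*
$$S_R(t)=\mu_E\ln t+O(1).$$

*Proof.* Insert a bivalent vertex on each link of $F$, and let $A$ be the set of new vertices. Then $\rho_A$ is diagonal, and its spectrum is the joint spin distribution. If $F$ contains $b$ active links, then $b_A=2b$.

Write $g_e=y_ex_ey_e'$ for $e\in F$. The mixed Hessian is the differential, with respect to the $y$ variables, of
$$\big(\mathrm{Ad}_{y_e^{-1}}\nabla_eH(g)\big)_{e\in F}.$$
At fixed $x$, we can use $g$ and $(y_e)_{e\in F}$ as independent coordinates. On a dense open set the $b$ active gradients are non-zero. There the $y_e$ rotate them independently, which contributes $2b$ to the rank, and their lengths contribute $\mu_F$ generically. So $r_A=2b+\mu_F$. Apply Result V.2, then (4). ∎

**Corollary V.4.**

1. *Either $H$ is a function of the links inside $A$ plus a function of the links inside $B$, or $\nu_A\ge1$.*
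2. *If $H$ is not constant, then $S_g(t)\ge c\ln t-C$ at any valence.*

*Proof.* For an active link, $|\nabla_eH|^2$ vanishes at a maximum of $H$ but not identically, so $\mu_{\{e\}}=1$. The entropy $S_A$ is at least the Shannon entropy of any cut spin, so $b_A\ge1$ implies $\nu_A\ge1$. If $b_A=0$, then $\nu_A=r_A$, which vanishes only when $H$ splits as stated.

For the second claim, let $p=\max_jp_j$. If $p>t^{-\mu_E}$, concentration gives $p\le C(pt^{\mu_E})^{-\gamma}$. In either case $p\le Ct^{-c}$, and $e^{-S_g}\le p$ by Proposition III.1. ∎

## VI. Examples

### A. Candy graph and triangle graph

Take $H=\chi_\ell(G_W)$ and any region separating two vertices of $W$. For definite initial spins, the counting behind (8) bounds $S_A$ by $\ln D$ plus the Shannon entropy of $P_t$, which is $\ln t+O(1)$. With Corollary V.4, this gives $\nu_A=1$.

On the candy and triangle graphs of [3], a non-exceptional basis state therefore has
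$$S_g=\tfrac23\ln t+O(1),\qquad S_A=\ln t+O(1).$$
The geometric and bipartite measures grow at different rates at late times.

Both cases of Result IV.2 occur. For $\ell=\frac12$ and vanishing closure defect, the only inflection point is $\pi/2$, and the state is exceptional exactly when $k$ is half-integer.

### B. Planar graphs

Let the bulk graph be connected, planar and bridgeless, with a fixed embedding in the sphere. Take
$$H=\sum_{\text{faces }f}\beta_f\,\chi_{\ell_f}(G_f),\qquad\beta_f>0,\quad\ell_f>0.\tag{11}$$
Orient the faces coherently, write $g_e=e^{\alpha_e}$ with $\alpha_e\in\mathbb R^3$, and let $\phi_f=\sum_{e\in f}\pm\alpha_e$ be the linearised curvature. Then
$$H=\text{const}-\tfrac12\sum_fc_f|\phi_f|^2+O(\alpha^3),\qquad c_f>0.\tag{12}$$
In particular, every link is active.

**Result VI.1.** *Let $A$ and $B$ both be connected, and joined by $b$ links. Then*
$$S_A(t)=\begin{cases}2b\,\ln t+O(1)&\text{if both }A\text{ and }B\text{ contain a cycle},\\ (2b-3)\ln t+O(1)&\text{otherwise}.\end{cases}$$

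*Proof.* The cut is a simple cycle of the dual graph. It crosses $b$ faces, each with holonomy $X_f(x)Y_f(y)$, and only these faces enter the mixed Hessian. Hence $r_A\le3b$.

The cyclic product of the $X_f$ is conjugate to the holonomy around the boundary of $A$. If $A$ is a tree, this product is the identity and $r_A\le3(b-1)$. The same holds for $B$.

At $x=y=1$, (12) gives the mixed Hessian
$$-\mathbb 1_3\otimes M_A^{T}\,\mathrm{diag}(c_f)\,M_B,$$
where $M_A$ and $M_B$ are the signed incidence matrices between the $b$ arcs and the links on each side. The half-links alone generate the sum-zero subspace of $\mathbb R^b$. The form $\mathrm{diag}(c_f)$ is positive definite on it, so $r_A\ge3(b-1)$.

If $A$ contains a cycle, its boundary walk traverses some link exactly once, and $M_A$ is onto. If both matrices are onto, then $r_A=3b$. Subtracting $b_A=b$ gives the result. ∎

The coefficient thus detects whether both regions can carry curvature of their own.

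**Result VI.2.** *If the graph is moreover trivalent and 3-edge-connected, then $S_R(t)=|E|\ln t+O(1)$.*

*Proof.* Put $P_f=c_f\phi_f\in\mathbb R^3$. The only constraint on the curvatures is $\sum_f\phi_f=0$, so the points $P_f$ are arbitrary up to a common translation.

Rescale $\alpha\to\epsilon\alpha$. By (12), $\epsilon^{-2}|\nabla_eH|^2$ converges in $C^1$ to $|P_f-P_{f'}|^2$, where $f$ and $f'$ are the faces adjacent to $e$. These are the squared edge lengths of the dual graph drawn in $\mathbb R^3$.

The dual graph is simple and planar, hence contained in a triangulation of the sphere. Gluck's theorem [14] states that the Jacobian of the squared edge lengths of such a triangulation generically has rank equal to its number of edges. Therefore $\mu_E=|E|$, and Result V.3 applies. ∎

### C. Cubic lattices

Take (11) summed over the plaquettes of a periodic cubic lattice in dimension $d\ge2$, with all sides at least 3. Let $A$ be a slab, with $A$ and $B$ at least two layers thick.

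A cut of $b$ links crosses $(d-1)b$ plaquettes. Each of them has one link inside $A$ and one inside $B$ that belong to no other crossed plaquette. So $M_A$ and $M_B$ are onto, $r_A=3(d-1)b$, and
$$S_A(t)=(3d-4)\,b\,\ln t+O(1).$$
In three dimensions, each cut link contributes $5\ln t$.

## VII. Conclusion & Outlook

The quadratic law (1) is the onset of a logarithmic growth. For a single loop, the geometric entanglement has late-time coefficient $\frac23$ or $1$, and the closure defect distribution decides between them. For a general holonomy Hamiltonian, the bipartite entropy has an integer coefficient fixed by the classical Hamiltonian alone. The same holds for the multipartite relative entropy on trivalent graphs.

As in [3], the Hamiltonians considered here preserve the graph and contain no flux operators. The $O(1)$ terms depend on the graph, the Hamiltonian and the initial state. For several interacting loops we have proved that $S_g$ grows at least logarithmically, but we have not determined its coefficient.

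## Appendix: Schmidt spectrum of an oscillating wave function

**Proposition A.1.** *Let $H(x,y)$ be real and real-analytic on a connected neighbourhood of a closed box in $\mathbb R^m$, and let $r$ be the maximal rank of $\partial_x\partial_yH$. Let $a(x,y)$ be Hölder continuous, of unit $L^2$ norm, and valued in a tensor product of two finite-dimensional spaces, one for each party. Then the squared Schmidt coefficients $\lambda_1\ge\lambda_2\ge\cdots$ of $\psi=e^{itH}a$ concentrate at $t^{-r}$.*

Step 1 below is Hörmander's $L^2$ argument [15], with constants tracked. Step 2 is a continuous analogue of skeleton approximation [16]. Related separability bounds for the Helmholtz kernel appear in [17].

*Proof.* It suffices to show, for $t\ge1$ and large $R$,
$$\sum_{i\le t^r/R}\lambda_i\le CR^{-\gamma},\qquad\sum_{i>Rt^r}\lambda_i\le CR^{-\gamma}.\tag{13}$$
Indeed, at most $t^re^{-\xi}$ of the $\lambda_i$ exceed $e^\xi t^{-r}$. Those below $e^{-\xi}t^{-r}$ have total weight at most $e^{-\xi/2}+\sum_{i>e^{\xi/2}t^r}\lambda_i$.

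Assume $r\ge1$. Split $x=(x',x'')$ and $y=(y',y'')$, with $x',y'\in\mathbb R^r$ chosen so that $\Delta=\det\partial_{x'}\partial_{y'}H\not\equiv0$. For small $\delta$, divide the box into $O(\delta^{-6m})$ cells with sides of order $\delta^6$.

Call a cell *good* if $|\Delta|\ge\delta$ at its centre $(x_0,y_0)$. By (3), the other cells have total volume $O(\delta^\kappa)$. On a good cell, the matrix $M=\partial_{x'}\partial_{y'}H(x_0,y_0)$ satisfies $\|M^{-1}\|\le C/\delta$.

Put $\tau=t\delta^8$. Fix a smooth bump function $\eta$, supported in the unit ball of $\mathbb R^r$ and equal to 1 on the ball of radius $\frac12$.

**Step 1. On a good cell, the kernel $e^{itH}$ has operator norm at most $C\delta^{-1/2}t^{-r/2}$.**

Freeze $x''$ and $y''$, and set $x'=x_0'+\delta^4U$ and $y'=y_0'+\delta^4M^{-1}V$. Both displacements are $O(\delta^3)$. Up to a function of $U$ and a function of $V$, Taylor's formula gives
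$$H=\delta^8(U\cdot V+\mathcal E),\qquad\mathcal E=O(\delta).$$
This holds for complex $|U|,|V|\le3$, so all derivatives of $\mathcal E$ are $O(\delta)$ on the real unit balls.

The cell lies in the region where $\eta(U)\eta(V)=1$. Let $T$ have kernel $\eta(U)e^{i\tau(U\cdot V+\mathcal E)}\eta(V)$. Integration by parts in $V$ bounds the kernel of $TT^\dagger$ by $C(1+\tau|U-U'|)^{-r-1}$. Schur's test then gives $\|T\|\le C\tau^{-r/2}$.

Returning to $x',y'$ multiplies the norm by $\delta^{4r}|\det M|^{-1/2}$. Cauchy–Schwarz in the frozen variables completes the step.

**Step 2. If $t\ge\delta^{-9}$, then on a good cell $e^{itH}$ is uniformly within $C\delta$ of a sum of $O(t^r)$ products.**

For $(x,y)$ in the cell, set $\tilde x=(x_0'+\delta^4U,\,x_0'')$, $\tilde y=(y_0'+\delta^4M^{-1}V,\,y_0'')$ and
$$\Phi(U,V)=H(x,\tilde y)-H(\tilde x,\tilde y)+H(\tilde x,y).$$
The cubic Taylor remainder at the centre of the cell is $O(\delta^9)$. Moving $(x,y)$ within the cell changes $\Phi(U,V)-\Phi(0,0)$ by $O(\delta^6\delta^3)$. Hence
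$$\Phi(U,V)=\Phi(0,0)+\delta^8(-U\cdot V+\mathcal E),$$
where again $\mathcal E=O(\delta)$ together with its derivatives.

So $\Phi$ has a unique critical point in $|U|,|V|\le1$. It is of size $O(\delta)$, depends analytically on $(x,y)$, and is the origin when $(x,y)=(x_0,y_0)$. The Hessian of $\delta^{-8}\Phi$ there has signature zero and determinant of modulus $1+O(\delta)$.

We claim that the critical value $\Theta(x,y)$ equals $H(x,y)$. By analyticity, it is enough to check this near the centre. There $(x,\partial_{x'}H,y'')$ are analytic coordinates. In these coordinates $\partial_{x''}H$ cannot depend on $y''$, since the rank would otherwise exceed $r$. Thus, for some analytic $F$,
$$\partial_{x''}H=F(x,\partial_{x'}H).\tag{14}$$
At the critical point $\partial_x\Theta=\partial_xH(x,\tilde y)$, so $\Theta$ also solves (14).

For $x''=x_0''$, stationarity in $V$ reads $\partial_{y'}H(x,\tilde y)=\partial_{y'}H(\tilde x,\tilde y)$. Since $M$ is invertible, this forces $\tilde x=x$, and hence $\Theta=H$ on that slice. Equation (14) determines all Taylor coefficients in $x''-x_0''$ from these data, which proves the claim.

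The stationary phase formula [18], whose error term is uniform for such a family of phases, now gives
$$\Big(\frac{\tau}{2\pi}\Big)^r\int \eta(U)\eta(V)\,e^{it\Phi}\,dU\,dV=e^{itH(x,y)}+O(\delta+\tau^{-1}).$$

Replace the $U$ integral by its Riemann sum on $\tau^{-1}\mathbb Z^r$. By Poisson summation, this adds integrals with an extra factor $e^{2\pi i\tau q\cdot U}$, for $q\in\mathbb Z^r\setminus\{0\}$. Since $|\partial_U(-U\cdot V+\mathcal E)|\le2$, integration by parts bounds each of them by $C(\tau|q|)^{-r-1}$. Including the prefactor, their total is $O(\tau^{-1})$.

As $\tau^{-1}\le\delta$, we obtain
$$e^{itH(x,y)}=(2\pi)^{-r}\sum_{U\in\tau^{-1}\mathbb Z^r}\eta(U)\Big[\int\eta(V)\,e^{it[H(x,\tilde y)-H(\tilde x,\tilde y)]}\,dV\Big]\,e^{itH(\tilde x,y)}+O(\delta).$$
Each of the $O(\tau^r)=O(t^r)$ terms is a function of $x$ times a function of $y$.

**Step 3. Summing the cells.**

Define $\psi_\delta$ by discarding the cells that are not good and replacing $a$ by its central value on each good cell. Then $\|\psi-\psi_\delta\|\le C\delta^\kappa$. Choose $\delta=R^{-1/(20m)}$.

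By Step 1 and the triangle inequality,
$$\Big(\sum_{i\le t^r/R}\lambda_i\Big)^{1/2}\le (t^r/R)^{1/2}\,\|\psi_\delta\|_{\rm op}+C\delta^\kappa\le CR^{-1/2}\delta^{-6m-1/2}+C\delta^\kappa .$$
This is the first bound in (13).

If $t\ge\delta^{-9}$, Step 2 approximates $\psi$ within $C\delta^\kappa$ by a vector of Schmidt rank $O(\delta^{-6m}t^r)$. If $t<\delta^{-9}$, a piecewise constant approximation on cells of side $\delta^{10}$ does the same with rank $O(\delta^{-10m})$. For large $R$, both ranks are below $Rt^r$. This gives the second bound in (13).

If $r=0$, then $H=H_1(x)+H_2(y)$ does not affect the Schmidt coefficients. The first sum in (13) is empty, and the piecewise constant approximation of $a$ bounds the second. ∎

## References

[1] W. Donnelly, Phys. Rev. D **77**, 104006 (2008); Phys. Rev. D **85**, 085004 (2012).

[2] E. R. Livine, *Intertwiner entanglement on spin networks*, arXiv:1709.08511.

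[3] Q. Chen and E. R. Livine, *Intertwiner entanglement excitation and holonomy operator*, arXiv:2204.03093.

[4] Q. Chen, *Spin network entanglement: coarse-graining*, arXiv:2205.11205.

[5] L. Hackl, E. Bianchi, R. Modak and M. Rigol, *Entanglement production in bosonic systems: Linear and logarithmic growth*, arXiv:1710.04279.

[6] L. Ebner, A. Schäfer, C. Seidl, B. Müller and X. Yao, arXiv:2401.15184; see also *Entanglement properties of SU(2) gauge theory*, arXiv:2411.04550.

[7] T.-C. Wei and P. M. Goldbart, Phys. Rev. A **68**, 042307 (2003).

[8] V. Vedral and M. B. Plenio, Phys. Rev. A **57**, 1619 (1998).

[9] H. Finner, Ann. Probab. **20**, 1893 (1992).

[10] A. Streltsov, U. Singh, H. S. Dhar, M. N. Bera and G. Adesso, *Measuring quantum coherence with entanglement*, arXiv:1502.05876.

[11] I-S. Yang, Phys. Rev. D **97**, 066008 (2018).

[12] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chapter VIII.

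[13] I. Egorova, E. Kopylova and G. Teschl, *Dispersion estimates for one-dimensional discrete Schrödinger and wave equations*, arXiv:1403.7803.

[14] H. Gluck, *Almost all simply connected closed surfaces are rigid*, Lecture Notes in Math. **438**, 225 (1975).

[15] L. Hörmander, Ark. Mat. **11**, 1 (1973).

[16] S. A. Goreinov, E. E. Tyrtyshnikov and N. L. Zamarashkin, Linear Algebra Appl. **261**, 1 (1997).

[17] B. Engquist and H. Zhao, Comm. Pure Appl. Math. **71**, 2220 (2018).

[18] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer), Theorem 7.7.5.
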